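\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{rem}{Remark}
\newtheorem{exmp}{Example}
\newtheorem{cor}{Corollary}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\XX}{{\mathcal X}}

\begin{document}

\title{On geometry of involutions and primitive homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20G15, 14M17, 51M35, 03C45}
\keywords{Involution, commutativity preserving mapping, simple algebraic group,
homogeneous space, Zilber trichotomy}

\begin{abstract}
Let $G$ be a connected linear algebraic group over an algebraically closed field
acting primitively on a variety $X$, and let $R$ be a non-trivial $G$-invariant
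constructible binary relation on $X$.
We show that every bijection of $X$ preserving $R$ in both directions is
the composition of a field automorphism and a morphism of varieties.
The only exception comes from the Johnson graph of the projective line.
Our main application concerns involutions: in characteristic different from $2$,
every commutativity preserving bijection of a conjugacy class of involutions
of a simple adjoint algebraic group is induced by an automorphism of the group.
This is true for all types and for all classes, inner or outer.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $X$ be a conjugacy class of involutions in a group.
The commutativity relation turns $X$ into a graph,
and one can ask whether this graph remembers the group.
G.~W.~Mackey \cite{Mackey} recovered a projective space from the commutativity
of involutions. C.~E.~Rickart \cite{Rickart} and J.~Dieudonn\'e \cite{D}
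based their descriptions of the automorphisms of classical groups on this idea.

M.~Pankov \cite{P1} showed that in the general linear group almost any single class suffices.
Let $V$ be a vector space of dimension $n\ge 3$ over a division ring of characteristic
different from $2$. If $n\ne 2k$, then each commutativity preserving bijection of the class
of $(k,n-k)$-involutions comes from an automorphism of ${\rm GL}(V)$;
for $n=2k\ge 8$ this is true up to sign.
A symplectic version, with restrictions on the dimensions, is given in \cite{P2}.
Recently J.~Bryden and P.~Rowley \cite{BR} settled the case of ${\rm PSL}_{2}(q)$.
They point out that very little is known about the automorphisms of
commuting involution graphs of other simple groups.

\subsection{}
These results belong to a large family which includes Chow's theorem on Grassmannians
\cite{Chow}, Hua's theorems on spaces of matrices \cite{Wan}, and the description of
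adjacency preserving transformations of pairs of complementary subspaces \cite{HP}.
Each time, a group acts on a space, one invariant relation is singled out,
and the bijections preserving it turn out to be the expected ones.
The proofs are adapted to the chosen relation,
usually through an analysis of its maximal cliques.

We show that over an algebraically closed field the choice of the relation does not matter.
Theorem 1 says that {\it if a connected linear algebraic group acts primitively on a variety,
then every non-trivial invariant constructible binary relation determines the field and the variety},
with one explicit exception. In positive characteristic the variety is determined up to
purely inseparable morphisms.
The group need not be simple, and it may have infinitely many orbits on pairs of points.

Theorem 2 answers the question on involutions for all simple algebraic groups
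in characteristic different from $2$:
{\it every commutativity preserving bijection of a conjugacy class of involutions
is induced by an automorphism of the group}.
Here too, commutativity can be replaced by other invariant relations.

\subsection{}
The main tool is Zilber's restricted trichotomy, proved by B.~Castle \cite{C} in
characteristic zero and by B.~Castle, A.~Hasson and J.~Ye \cite{CHY} in general.
Its use in reconstruction problems goes back to B.~Zilber's theorem on Jacobians \cite{Z}
and was developed for semiabelian varieties by Castle and Hasson \cite{CH}.
From these papers we take the notion of a full structure and the way in which
an isomorphism of full structures yields an isomorphism of fields.

In \cite{Z} and \cite{CH} a group law is part of the data.
We are given only a graph, and the group acts on it from outside.
The new part of the argument uses this action to show that the graph is either full or one-based,
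and then to find all one-based cases.
For finite primitive groups, the corresponding question on overgroups in the symmetric group
is the subject of \cite{LPS}.

The assumption that the field is algebraically closed is essential for our method.
We do not recover the results of \cite{P1} over general division rings,
and we make no claim about finite fields.

\section{Results}

Let $K$ be an algebraically closed field.
Varieties are identified with their sets of $K$-points,
and a {\it constructible} set is a Boolean combination of closed sets.
If $\sigma:K\to K'$ is an isomorphism of fields, then $X^{\sigma}$ denotes
the variety obtained by applying $\sigma$ to the equations of $X$;
the natural bijection $X\to X^{\sigma}$ is also denoted by $\sigma$.

A {\it geometry} over $K$ is a triple $(G,X,R)$, where $G$ is a connected linear algebraic group
acting faithfully and transitively on a variety $X$,
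and $R\subset X\times X$ is a $G$-invariant constructible set.
It is {\it trivial} if $R$ contains either all pairs of distinct points or none of them.
It is {\it primitive} if the stabilizer of a point is infinite and is maximal among
the proper closed subgroups of $G$.
An {\it isomorphism} of $(G,X,R)$ to $(G',X',R')$ is any bijection $f:X\to X'$ such that
$$(x,y)\in R\;\Longleftrightarrow\;(f(x),f(y))\in R'.$$
No compatibility with the groups or with the Zariski topologies is required.
An {\it algebraic group of automorphisms} is a group of automorphisms of the geometry,
endowed with the structure of an algebraic group for which the graph of the action is constructible.

\begin{exmp}{\rm
Let $G={\rm PGL}_{2}(K)$, let $X$ be the set of two-element subsets of the projective line,
and suppose that the validity of $(x,y)\in R$ depends only on $|x\cap y|$.
Then every permutation of the line induces an automorphism.
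We call $(G,X,R)$ a {\it Johnson geometry}.
}\end{exmp}

\begin{theorem}
Let $(G,X,R)$ be a primitive geometry over $K$ which is neither trivial nor a Johnson geometry.
\begin{enumerate}
\item[(1)] There is a connected algebraic group $G_{R}$ of automorphisms which contains all others.
This group is linear and contains $G$.
\item[(2)] Let $f$ be an isomorphism of $(G,X,R)$ to a geometry $(G',X',R')$ over
an algebraically closed field $K'$. Then
$$f=h\sigma,$$
where $\sigma:K\to K'$ is an isomorphism of fields and
$h:X^{\sigma}\to X'$ is a bijective morphism of varieties.
Moreover, $G'_{R'}$ exists and $fG_{R}f^{-1}=G'_{R'}$.
\end{enumerate}
\end{theorem}

In characteristic zero, $h$ is an isomorphism and the action of $G_{R}$ is a morphism.

\begin{rem}{\rm
The group $G_{R}$ can be larger than $G$. For instance, ${\rm G}_{2}$ acts primitively on
the $5$-dimensional quadric, and the collinearity relation of the quadric is preserved by ${\rm SO}_{7}$.
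In general, $G_{R}$ is the product of $G$ and the stabilizer of a point;
such factorizations of simple groups are classified in \cite{LSS}.
Primitivity cannot be omitted, as invariant equivalence relations show.
The restriction to binary relations is also needed:
the relation $x+y=z+w$ on a vector space is preserved by all additive bijections.
}\end{rem}

Now let the characteristic be different from $2$ and let $G$ be a simple algebraic group
of adjoint type. We identify $G$ with the identity component of the group $\Aut(G)$
of its algebraic automorphisms.
A geometry $(G,X,R)$ is called a {\it geometry of involutions} if
$X$ is a $G$-conjugacy class of involutions in $\Aut(G)$
and $R$ is invariant under all elements of $\Aut(G)$ normalizing $X$.
Such a geometry need not be primitive.

\begin{theorem}
Let $(G,X,R)$ and $(G',X',R')$ be geometries of involutions over $K$ and $K'$
which are neither trivial nor Johnson geometries.
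Then $G_{R}$ exists and is equal to $G$, the fields $K$ and $K'$ are isomorphic
whenever the geometries are, and every isomorphism $f:X\to X'$ has the form
$$f(x)=\alpha x\alpha^{-1},$$
where $\alpha:G\to G'$ is an isomorphism of abstract groups.
\end{theorem}

\begin{cor}
Let $G$ be a simple adjoint algebraic group in characteristic different from $2$,
and let $X$ be a $G$-conjugacy class of involutions in $\Aut(G)$.
Then every bijection of $X$ preserving commutativity in both directions
is induced by an automorphism of the abstract group $G$.
The same holds for the relation ``$xy$ has order $m$'',
where $m\ge 2$ is any integer not divisible by the characteristic.
\end{cor}

\begin{proof}
For distinct involutions, commutativity is the case $m=2$.
An involution $x\in X$ inverts a non-trivial torus $A\subset G$ (see Subsection 3.4).
Since $a^{2}x=axa^{-1}$, we have $Ax\subset X$.
The torus $A$ has elements of order $m$ and non-trivial elements of other orders,
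so the geometry is non-trivial.
If $G={\rm PGL}_{2}(K)$ and $a\ne 1$, then $x$ and $ax$ have no common fixed point
on the projective line, because their product is not unipotent.
Thus we do not get a Johnson geometry, and Theorem 2 applies.
\end{proof}

\begin{exmp}{\rm
Let $\dim V=n\ge 3$. The $(k,n-k)$-involutions of ${\rm GL}(V)$, taken up to sign if $n=2k$,
form a conjugacy class in ${\rm PGL}(V)$, and commutativity in ${\rm GL}(V)$
is an invariant relation on this class.
So Theorem 2 contains the results of \cite{P1} on involutions over algebraically closed fields.
It applies equally to the orthogonal, symplectic and exceptional groups.
}\end{exmp}

Theorem 1 also gives a theorem of Hua type for every irreducible representation.

\begin{cor}
Let $V$ be a vector space of finite dimension $\ge 2$ over an algebraically closed field of
characteristic zero, and let $L\subset {\rm GL}(V)$ be a closed connected irreducible subgroup.
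Let $S$ be a non-empty proper $L$-invariant constructible subset of $V\setminus\{0\}$.
If a bijection $f$ of $V$ satisfies
$$u-v\in S\;\Longleftrightarrow\; f(u)-f(v)\in S,$$
then $f-f(0)$ is semilinear.
\end{cor}

\begin{proof}
Theorem 1 applies to $G=V\rtimes L$ and the relation $u-v\in S$.
Let $H$ be the stabilizer of $0$ in $G_{R}$.

Suppose that $G_{R}$ is semisimple. Since $V$ is affine, $H^{0}$ is reductive \cite{R1}.
A Borel subgroup $B$ containing $V$ is equal to $V(B\cap H)$,
so $B\cap H$ contains a maximal torus of $G_{R}$.
Counting roots, we get $\dim B/(B\cap H)=\frac{1}{2}\dim G_{R}/H$.
This is impossible, as both quotients are $V$.

So $G_{R}$ has a non-trivial closed connected commutative normal subgroup $N$.
By primitivity, $N$ is transitive. Hence it is simply transitive,
is isomorphic to $V$ as a variety, and is unipotent.
Then $VN$ is unipotent, and some non-trivial element of $N$ commutes with all translations.
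Such an element is a translation. Thus $N\cap V$ is a non-zero $L$-invariant subspace, and $N=V$.
As $V$ is the only possibility for $N$, it is normalized by $f$.
Therefore $f-f(0)$ is additive, and it remains to note that
additive morphisms are linear in characteristic zero.
\end{proof}

\section{Proof of Theorems 1 and 2}

Throughout the section $(G,X,R)$ is a geometry with infinite $X$,
and $\XX$ denotes the first-order structure $(X,R)$.
The word {\it definable} refers to $\XX$, with parameters and imaginary sorts allowed.
The word {\it constructible} means definable in the field $K$.
Every definable set is constructible.
We write $G_{a}$ for the stabilizer of $a$, and $H^{0}$ for the identity component of $H$.

\subsection{Main idea of the proof}
A definable set $Y$ is called {\it full} if there are an infinite definable field $F$
and a definable injection $Y\to F^{n}$; see \cite[Section 2]{CH}.
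Every infinite constructible field is constructibly isomorphic to $K$
\cite[Theorem 4.15]{Poizat}.
So all constructible subsets of $F^{n}$ are definable.
Since algebraically closed fields eliminate imaginaries,
the image of a definable subset of $F^{n}$ under a definable map is full.

\begin{lemma}\label{key}
Under the hypotheses of Theorem 1 or Theorem 2, the set $X$ is full.
\end{lemma}

The proof of this lemma occupies Subsections 3.2--3.5.
Theorem 1 follows from it and the next lemma.
The additional argument needed for Theorem 2 is given in Subsection 3.6.

A map of varieties will be called a {\it $p$-morphism} if it becomes a morphism after
composition with a power of the Frobenius map; in characteristic zero this means a morphism.
A constructible map is a $p$-morphism on a dense open set.
Translating this set, we get the following principle.
\begin{enumerate}
\item[$(*)$] Suppose that a group acts on two varieties by automorphisms,
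transitively on the first one.
Then every equivariant constructible map from the first variety to the second is a $p$-morphism.
\end{enumerate}

\begin{lemma}\label{full}
If $X$ is full, then statements {\rm (1)} and {\rm (2)} of Theorem 1 hold.
\end{lemma}

\begin{proof}
Let $F$ and an injection $\iota:X\to F^{n}$ be defined over a tuple $c\in X^{r}$.

{\it Step 1: a bound on dimensions.}
A constructible automorphism of $\XX$ fixing $c$ induces a constructible automorphism of the field $F$,
that is, a power of the Frobenius map (the identity in characteristic zero).
It is determined by this power, since $\iota$ is injective.
Consider a constructible family of automorphisms of $\XX$, parametrized without repetitions.
The map $g\mapsto g(c)$ on this family has countable fibres over every extension of $K$.
So its fibres are finite, and the dimension of the family is at most $r\dim X$.

{\it Step 2: the group $G_{R}$.}
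We argue as in Zilber's indecomposability theorem;
types and independence in this step refer to the field.
Let $L_{1},\dots,L_{s}$ be connected algebraic groups of automorphisms,
let $l_{i}\in L_{i}$ be independent generic points,
and let $t$ be the type of $a=l_{1}\cdots l_{s}$ over $K$.
By Step 1, we can choose these groups so that $d=\dim t$ is maximal.

Let $L$ be any connected algebraic group of automorphisms and let $l\in L$ be generic over $K(a)$.
Then
$$\dim (la/K)\le d=\dim (la/K(l)),$$
so $la$ is independent of $l$.
Thus the translates of $t$ by all generic elements of $L$ coincide:
each of them is the generic extension of the type of $la$ over $K$.
Every element of $L$ is a quotient of two generic elements.
Hence $L$ lies in the stabilizer $S$ of $t$ under left translations.
Take a constructible set $Z\subset L_{1}\cdots L_{s}$ of dimension $d$
whose only generic type is $t$. Then
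$$S=\{g\in ZZ^{-1}:\dim (gZ\cap Z)=d\}$$
is a constructible group, and so an algebraic group \cite[Theorem 4.13]{Poizat}.
We put $G_{R}=S^{0}$.

Let $H_{R}$ be the stabilizer of a point in $G_{R}$ and let $X_{R}=G_{R}/H_{R}$.
The group $H_{R}$ acts faithfully on a finite jet space of $X_{R}$, so it is linear.
Since $G_{R}=GH_{R}$, every homomorphism of $G_{R}$ to an abelian variety is trivial.
Therefore $G_{R}$ is linear.
By $(*)$, applied to the group $G$, the natural bijection between $X$ and $X_{R}$
is a $p$-morphism in both directions.

{\it Step 3: isomorphisms} (compare \cite[Lemma 2.3]{CH}).
An isomorphism $f$ carries $F$ and $\iota$ to a field $F'$ and an injection $\iota'$
definable in $(X',R')$. In particular, $X'$ is full.
Identify $F$ with $K$ and $F'$ with $K'$ by constructible isomorphisms.
Then $f$ induces an isomorphism $\sigma:K\to K'$ such that $\iota' f=\sigma\iota$.
Hence $h=f\sigma^{-1}:X^{\sigma}\to X'$ is constructible.
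It follows that conjugation by $f$ preserves the class of connected algebraic groups of automorphisms,
and $fG_{R}f^{-1}=G'_{R'}$.
By $(*)$, the map $h$ is a $p$-morphism from $X_{R}^{\sigma}$ to $X'_{R'}$,
and so from $X^{\sigma}$ to $X'$.
After composing $\sigma$ with a suitable power of the Frobenius map, $h$ becomes a morphism.
\end{proof}

\subsection{Full and one-based quotients}
An algebraically closed extension of $K$ gives an elementary extension of $\XX$.
It affects neither the hypotheses nor the conclusion of Lemma \ref{key}.
So in Subsections 3.2--3.5 we suppose that $K$ is uncountable and sufficiently large.
Then $\XX$ is a saturated structure of finite Morley rank.

We use the language of stability theory \cite{Pillay}.
Unless stated otherwise, types, independence and the closures $\acl$ and $\dcl$ refer to $\XX^{eq}$.
We write $\rk$ for the Lascar rank; a stationary type of rank $1$ is called {\it minimal}.
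The algebraic closure of a finite set is countable.
The group $G$ acts constructibly on every sort, so all stabilizers are closed.

For $x\in X$ and $b\in\acl(x)$, let $E(x)$ be the finite set of all conjugates of $b$ over $x$.
The formula defining it gives a finite set $E(y)$ for every $y\in X$, and $E(gx)=gE(x)$ for $g\in G$.

\begin{lemma}\label{acl}
Let $x\in X$ and let $a,b$ be imaginary elements.
\begin{enumerate}
\item[(1)] If $b\in\acl(a)$, then $G_{a}^{0}\subset G_{b}$.
In particular, $G$ fixes all elements of $\acl(\emptyset)$.
\item[(2)] If $b\in\acl(x)$ and $G_{b}=G$, then $b\in\acl(\emptyset)$.
\item[(3)] If $b\in\acl(x)$ and $G_{b}^{0}=G_{x}^{0}$, then $x\in\acl(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $G_{a}$-orbit of $b$ is finite.

(2) The element $b=gb$ lies in $\acl(gx)$ for every $g\in G$,
and we can choose $gx$ independent of $x$.

(3) If $b\in E(y)$ and $y=gx$, then $g^{-1}b\in E(x)$.
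So the set $\{y:b\in E(y)\}$ is a finite union of $G_{b}$-orbits.
For each $y$ in this set we have $G_{y}^{0}\subset G_{b}$ and $\dim G_{y}=\dim G_{b}$.
Hence these orbits are finite.
Thus $x$ lies in a finite set definable over $b$.
\end{proof}

From now on the elements of $\acl(\emptyset)$ are treated as constants;
$G$ still acts by automorphisms.
All points of $X$ have the same type ${\mathbf p}$, and every type over $\emptyset$ is stationary.
In particular, all independent pairs of points have the same type.

A stable structure is {\it one-based} if any two tuples $a,b$ are independent over
$\acl(a)\cap\acl(b)$.
We say that a set definable over $\emptyset$ is one-based if its induced structure is.
We need the following results.
\begin{enumerate}
\item[(F1)] A non-algebraic stationary type of finite rank is non-orthogonal to a minimal type
\cite[2.5.1]{Pillay}.
\item[(F2)] Let the type of $x$ be non-orthogonal to $q$, and let ${\mathbf Q}$ be
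the family of conjugates of $q$.
Then there is $a\in\dcl(x)\setminus\acl(\emptyset)$ whose type is ${\mathbf Q}$-internal.
This means that, for some small set $B$, all realizations of this type lie in the definable closure
of $B$ and of realizations of members of ${\mathbf Q}$ based on $B$
\cite[7.4.2 and 7.4.6]{Pillay}.
\item[(F3)] {\it The restricted trichotomy.} A structure whose universe and relations are
constructible over $K$ is one-based or interprets an infinite field
\cite[Corollary to Theorem 1]{CHY}.
\end{enumerate}

\begin{lemma}\label{dich}
There is a surjection $\pi:X\to Y$, definable over $\emptyset$,
such that $Y$ is infinite and is either one-based or full.
\end{lemma}

\begin{proof}
Take a minimal type $q$ non-orthogonal to ${\mathbf p}$, and an element $a=\pi(x)$ as in (F2).
Then $Y=\pi(X)$ is infinite and is the set of all realizations of the type of $a$.
If $Y$ is one-based, we are done.
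Otherwise, $Y$ interprets an infinite field $F$ by (F3).
This field is strongly minimal, being constructibly isomorphic to $K$.
By internality, its generic type is non-orthogonal to a conjugate of $q$,
and hence to ${\mathbf p}$.
We now replace $q$ by the generic type of $F$ and choose $\pi$ and $Y$ again by (F2).

All conjugates of $q$ are non-orthogonal to ${\mathbf p}$.
Since ${\mathbf p}$ has finite rank, the members of an infinite independent sequence of conjugates
cannot be pairwise orthogonal. Thus independent conjugates of $q$ are non-orthogonal.
Any two conjugates are independent of a third one,
and non-orthogonality is transitive on minimal types.
So every conjugate $F'$ of $F$ is non-orthogonal to $F$.

We claim that there is a definable injection $F'\to F^{3}$.
Over suitable parameters, a generic $b\in F'$ is interalgebraic with an element of $F$.
One of the elementary symmetric functions of the conjugates of this element over $b$ is non-algebraic.
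This gives a definable function $\varphi:F'\to F$ with infinite image,
and its fibres are finite by strong minimality.
Choose three pairs $(u_{i},v_{i})\in F'\times F'$ which are generic and independent
in the sense of the field $K$, over all the parameters involved.
Given distinct $t,t'\in F'$, one of these pairs remains generic over $t,t'$,
because $(t,t')$ has transcendence degree at most $2$.
For this $i$, the point $(u_{i}t+v_{i},u_{i}t'+v_{i})$ is generic in $F'\times F'$,
so $\varphi$ takes different values at its coordinates.
Therefore $t\mapsto(\varphi(u_{i}t+v_{i}))_{i=1,2,3}$ is injective.

Now (F2) shows that $Y\subset\dcl(B\cup F)$ for a small set $B$.
By compactness, $Y$ is the image of a definable subset of some $F^{n}$ under a definable map.
Hence $Y$ is full.
\end{proof}

\begin{lemma}\label{rankone}
Suppose that $\XX$ is one-based, the geometry is non-trivial, and $N_{G}(G_{x}^{0})=G_{x}$.
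Then $\rk(x)\ge 2$ and there is $e\in\acl(x)$ with $\rk(e)=1$.
\end{lemma}

\begin{proof}
If $y=gx$ lies in $\acl(x)$, then $G_{y}^{0}=G_{x}^{0}$ by Lemma \ref{acl},
so $g$ normalizes $G_{x}^{0}$ and $y=x$.
If $\rk(x)=1$, it follows that any two distinct points are independent.
Then all pairs of distinct points have the same type, and the geometry is trivial.
So $\rk(x)\ge 2$.

Take a tuple $b$ with $\rk(x/b)=\rk(x)-1$ and put $C=\acl(x)\cap\acl(b)$.
Since $\XX$ is one-based, $\rk(x/C)=\rk(x)-1$.
Hence $C$ contains some $e\notin\acl(\emptyset)$, and $\rk(e)=\rk(x)-\rk(x/e)=1$.
\end{proof}

\subsection{Proof of Lemma \ref{key} for primitive geometries}
Let $H=G_{x}$. The group $H^{0}$ is non-trivial and the action is faithful,
so $H^{0}$ is not normal in $G$. Hence $N_{G}(H^{0})=H$.
The map $\pi$ of Lemma \ref{dich} is equivariant and non-constant,
so it is bijective by primitivity.
We suppose that $\XX$ is one-based and non-trivial,
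and show that we have a Johnson geometry.

Take $e$ as in Lemma \ref{rankone} and put $k=\rk(x)\ge 2$.
Let $E(x)$ be the set of conjugates of $e$ over $x$.
The equivariant map $y\mapsto E(y)$ is not constant, since $e\notin\acl(\emptyset)$.
By primitivity it is injective.
Thus $x$ is interalgebraic with $E(x)$,
and hence with $k$ independent elements $e_{1},\dots,e_{k}$ of $E(x)$.

Let $D$ be the $G$-orbit of $e$. It is infinite by Lemma \ref{acl}(2).
All its elements realize the same minimal type.

\begin{lemma}\label{trans}
The group $G$ is transitive on the independent $k$-tuples of elements of $D$.
The identity component of the stabilizer of such a tuple is conjugate to $H^{0}$,
and $\dim X=k\dim D$.
\end{lemma}

\begin{proof}
An independent tuple $d\in D^{k}$ has the same type as $(e_{1},\dots,e_{k})$.
So there is $y\in X$ such that $d\in E(y)^{k}$ and $y$ is interalgebraic with $d$.
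As $G$ is transitive on $X$ and $E(y)$ is finite,
$G$ has finitely many orbits on such tuples.
By Lemma \ref{acl}(1), we have $G_{d}^{0}=G_{y}^{0}$,
so each of these orbits has dimension $\dim X$.

A Zariski generic point of $D^{k}$ is an independent tuple,
because none of its coordinates is algebraic over the others.
Hence one of the orbits is dense in the irreducible variety $D^{k}$.
Then $\dim X=k\dim D$, all the orbits are dense, and they coincide.
\end{proof}

Every independent pair in $D$ extends to an independent $k$-tuple.
So $G_{e}$ is transitive on $D\setminus\acl(e)$.
The countable set $D\cap\acl(e)$ is therefore constructible, and hence finite.
The sets $D\cap\acl(d)$, $d\in D$, form a $G$-invariant partition of $D$.
Let $Z$ be the quotient. Then $\dim Z=\dim D$ and $G$ is doubly transitive on $Z$.

Let $N$ be the kernel of this action.
The group $N^{0}$ fixes $D$ pointwise, so it fixes a point of $X$ by Lemma \ref{trans}.
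Being normal, it is trivial.
A finite normal subgroup of a primitive group on an infinite set is trivial, so $N=1$.

By Knop's theorem \cite{Knop}, a faithful doubly transitive action of an algebraic group
is of one of two kinds: either $G={\rm PGL}_{n+1}(K)$ and $Z$ is the $n$-dimensional
projective space, or $Z$ is an affine space and its translations form a normal subgroup of $G$.
In the second case the translations are transitive on $X$ by primitivity,
so $\dim X\le\dim Z$. This contradicts Lemma \ref{trans}.
Thus $Z$ is a projective space.

Suppose that $n\ge 2$.
Since algebraic closures are countable, some independent $k$-tuples of $Z$ lie on a line.
If $k\ge 3$, then some do not, contrary to Lemma \ref{trans}.
So $k=2$ and $H^{0}$ is the stabilizer of two points of $Z$.
It has no other fixed points, and $H$ is the stabilizer of this unordered pair.
But then $H$ is properly contained in the stabilizer of a line, a contradiction.

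So $n=1$. Since $H$ is infinite, $k=2$, and $X$ is the set of two-element subsets of
the projective line.
If $x,y\in X$ are disjoint, then the tori $G_{x}^{0}$ and $G_{y}^{0}$ generate $G$.
By Lemma \ref{acl}, we have $\acl(x)\cap\acl(y)=\acl(\emptyset)$,
so $x$ and $y$ are independent.
Thus all disjoint pairs have the same type.
The pairs with $|x\cap y|=1$ form a single $G$-orbit, and so do the pairs with $x=y$.
Therefore we have a Johnson geometry.

This completes the proof of Lemma \ref{key} for primitive geometries, and of Theorem 1.

\subsection{Centralizers of involutions}
Let $G$ be simple of adjoint type in characteristic different from $2$.
Let $x\in\Aut(G)$ be an involution and let $H=C_{G}(x)$.
We recall some standard facts; see \cite{St1} for (I1) and \cite{Vust}, \cite{R2} for (I2).
\begin{enumerate}
\item[(I1)] The group $H^{0}$ is reductive, and its Lie algebra ${\mathfrak h}$ is
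the fixed subspace of $x$ in the Lie algebra ${\mathfrak g}$ of $G$.
A maximal torus $T_{0}$ of $H^{0}$ has a cocharacter which is regular in $G$.
Every $x$-stable parabolic subgroup has an $x$-stable Levi subgroup.
The centralizer of a semisimple automorphism in a connected unipotent group is connected.
\item[(I2)] If $x$ acts non-trivially on an $x$-stable connected reductive subgroup,
then it inverts a non-trivial torus of this subgroup.
The maximal tori $A$ among those inverted by $x$ in $G$ are conjugate under $H^{0}$.
The set $H^{0}AH^{0}$ is dense in $G$,
and $N_{H^{0}}(A)$ acts on $A$ as the Weyl group of an irreducible root system.
\end{enumerate}
By (I2), the group $H^{0}$ together with any non-trivial torus inverted by $x$ generates $G$.
The next lemma is essentially known. We include a proof valid in all characteristics except $2$.

\begin{lemma}\label{cent}
{\rm (1)} The involution $x$ is determined by $H^{0}$. In particular, $N_{G}(H^{0})=H$.

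{\rm (2)} Either $H$ is a maximal closed subgroup of $G$, or $H=P^{+}\cap P^{-}$
for two opposite maximal parabolic subgroups.
In the second case, $P^{+}$ and $P^{-}$ are the only closed subgroups strictly between $H$ and $G$.
They are not conjugate in $G$,
and they are interchanged by an element $\tau\in\Aut(G)$ commuting with $x$.
\end{lemma}

\begin{proof}
(1) Let $x'$ be an involution with $C_{G}(x')^{0}=H^{0}$.
Both $x$ and $x'$ act as $1$ on ${\mathfrak h}$ and as $-1$ on ${\mathfrak g}/{\mathfrak h}$,
so $xx'$ is unipotent on ${\mathfrak g}$.
Both stabilize the maximal torus $T=C_{G}(T_{0})$ and the Borel subgroup
given by a regular cocharacter of $T_{0}$.
Two simple roots agree on $T_{0}$ if and only if they are in the same orbit of $x$,
and the same is true for $x'$.
So $xx'$ fixes all simple roots and lies in $T$. Hence $xx'=1$.

(2) Let $M$ be a closed subgroup strictly between $H$ and $G$. By (1), we have $M^{0}\ne H^{0}$.

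Suppose first that $M$ is $x$-stable.
Then $x$ acts non-trivially on $M^{0}$, and (I2) shows that $M^{0}$ is not reductive.
By the Borel--Tits theorem \cite{BT}, applied to the unipotent radical of $M^{0}$,
the group $M$ lies in a proper $x$-stable parabolic subgroup $P$.
Let $U$ be its unipotent radical and $L$ an $x$-stable Levi subgroup.
The group $U\cap H$ is connected, unipotent and normal in $H$, so it is trivial.
Hence $H\subset L$.
We have just seen that an $x$-stable reductive subgroup cannot lie strictly between $H$ and $G$,
so $H=L$.

Thus $x$ centralizes a maximal torus $T\subset L$ and belongs to it.
All roots of $U$ take the value $-1$ at $x$, so the sum of two of them is never a root.
It follows that $P$ is maximal and that the corresponding simple root
has coefficient $1$ in the highest root.
Put $P^{+}=P$ and let $P^{-}$ be the opposite parabolic subgroup containing $L$.
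If they were conjugate, they would be conjugate by an element of $N_{G}(L)=L$, which is impossible.
So $-1$ is not in the Weyl group, and $G$ is simply laced.
Then the Weyl group of $L$ is transitive on the roots of $U$.
The $L$-stable group $M\cap U$ has positive dimension, so it contains a root subgroup.
Therefore $M=P^{+}$.
Since $x\in H$, every intermediate subgroup is $x$-stable.
By the same argument it is parabolic with Levi subgroup $L$, so it is $P^{+}$ or $P^{-}$.
For $\tau$ we take a Chevalley automorphism inverting $T$.

If $x$ is inner, then $M$ is automatically $x$-stable.
Now let $x$ be outer. Then $G$ is simply laced,
and by the above there are no $x$-stable intermediate subgroups.
The Lie algebra ${\mathfrak m}$ of $M$ is $x$-stable,
since $v+x(v)\in{\mathfrak h}\subset{\mathfrak m}$ for all $v\in{\mathfrak g}$.
Its normalizer in $G$ is $x$-stable and contains $M$, so it is $G$.
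If $v$ is a simple root vector for $T=C_{G}(T_{0})$ whose root is moved by $x$,
then $v+x(v)\in{\mathfrak m}$ shows that ${\mathfrak m}$ contains a root space.
Hence it contains all of them.
As $M$ contains a regular cocharacter, it contains the two opposite maximal unipotent subgroups
defined by this cocharacter. Thus $M=G$, a contradiction.
\end{proof}

\subsection{Proof of Lemma \ref{key} for geometries of involutions}
If $H=G_{x}$ is maximal, then Subsection 3.3 applies.
So let $H=P^{+}\cap P^{-}$; this group is connected.
The element $\tau$ acts as an automorphism of $(X,R)$ fixing $x$.
It may permute the elements of $\acl(\emptyset)$, which does not affect what follows.

We first show that $X$ is full or one-based.
This is clear if the map $\pi:X\to Y$ of Lemma \ref{dich} is bijective.
Otherwise, we can suppose that $Y=G/P^{+}$.
Applying $\tau$, we see that the projection $\pi^{-}:X\to Y^{-}=G/P^{-}$
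is also definable over $\emptyset$.
For $b\in Y^{-}$, the set
$$Y_{b}=\{\pi(y):\pi^{-}(y)=b\}$$
consists of all parabolic subgroups opposite to $b$.
It is a non-empty proper subset of $Y$, so its stabilizer is the maximal subgroup $G_{b}$.
Hence $Y_{b}$ determines $b$.
By stability, $Y_{b}$ is definable with parameters from $Y$, and so $b\in\dcl(Y)$.
Since $(\pi,\pi^{-})$ is injective, $X\subset\dcl(Y)$.
Therefore $X$ is full if $Y$ is full, and one-based if $Y$ is one-based.

Suppose that $X$ is one-based and take $e$ as in Lemma \ref{rankone}.
By the three parts of Lemma \ref{acl}, the group $G_{e}$ contains $H$
and is distinct from $G$ and from $H$.
We can suppose that $G_{e}=P^{+}$.
Then $e'=\tau(e)$ lies in $\acl(x)$, has rank $1$, and its stabilizer is $P^{-}$.

Let $e''$ be any element of the orbit $Ge'$.
The connected group $P^{+}$ does not fix $e''$, as it is maximal and is not conjugate to $P^{-}$.
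So $e''\notin\acl(e)$, and $e''$ is independent of $e$.
In particular, this holds for $e'$. Thus $(e,e'')$ has the same type as $(e,e')$,
and $e,e''\in\acl(y)$ for some $y\in X$.
Then $G_{e}$ and $G_{e''}$ are two distinct subgroups strictly between $G_{y}$ and $G$.
By Lemma \ref{cent}, they are opposite.
We have shown that every conjugate of $P^{-}$ is opposite to $P^{+}$.
This is absurd, since the conjugates opposite to $P^{+}$ form an affine open subset
of the projective variety $G/P^{-}$.
So $X$ is full, and Lemma \ref{key} is proved.

\subsection{Proof of Theorem 2}
The field $K$ is again an arbitrary algebraically closed field of characteristic different from $2$.
By Lemmas \ref{key} and \ref{full}, both statements of Theorem 1 hold for our geometries.
In particular, isomorphic geometries have isomorphic fields.
The following lemma adapts the classical argument on isometries of symmetric spaces.

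\begin{lemma}\label{GR}
$G_{R}=G$.
\end{lemma}

\begin{proof}
For $y\in X$, let $s_{y}$ be the transformation $z\mapsto yzy$ of $X$.
Fix $x\in X$ and put $s=s_{x}$, $H=G_{x}$.
Since $s$ is an automorphism of $\XX$, it normalizes $G_{R}$.
We give the constructible group $G_{R}\langle s\rangle$ the structure of an algebraic group.
Let $H_{R}$ be the stabilizer of $x$ in $G_{R}$.
Then $s$ acts as an automorphism of the variety $X_{R}=G_{R}/H_{R}$.
By $(*)$, the identification of $X$ with $X_{R}$ is a $p$-morphism in both directions.
So it is a homeomorphism, and $X_{R}$ is affine,
because $G/H$ is affine by (I1) and \cite{R1}.

The transformation $s$ acts as $-1$ on ${\mathfrak g}/{\mathfrak h}$,
so $x$ is an isolated fixed point of $s$.
It is not the only fixed point:
if $a$ is an element of order $2$ in a torus inverted by $x$, then $s$ fixes $ax\in X$.

Let $U$ be the unipotent radical of $G_{R}$.
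Its orbits form a partition of $X$ invariant under $G$,
and also under $\tau$ in the second case of Lemma \ref{cent}(2).
By that lemma, $U$ is trivial or transitive.
Suppose that it is transitive, and let $s$ fix the point $u(x)$, where $u\in U$.
Then $w=u^{-1}sus$ lies in $U\cap H_{R}$ and is inverted by $s$.
Elements of a unipotent group have unique square roots,
so the square root $v\in U\cap H_{R}$ of $w$ is inverted by $s$ too.
Then $uv$ commutes with $s$, and $uv(x)=u(x)$.
Thus the fixed set of $s$ is an orbit of the connected group $C_{U}(s)$.
This contradicts the previous paragraph. So $G_{R}$ is reductive.

Since $X_{R}$ is affine, $H_{R}^{0}$ is reductive \cite{R1}.
The fixed locus of $s$ in $X_{R}$ is smooth, and its tangent space at $x$
consists of the vectors fixed by $s$.
As $x$ is isolated, $s$ acts as $-1$ on the tangent space of $X_{R}$ at $x$.
The kernel of the action of $H_{R}$ on this space is a normal unipotent subgroup,
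because $H_{R}$ acts faithfully on a finite jet space. So this kernel is finite.
It contains the commutators $[h,s]$ for all $h\in H_{R}$.
Therefore $H_{R}^{0}$ commutes with $s$.

Every $G$-orbit in the irreducible variety $G_{R}/H_{R}^{0}$ maps onto $X$, so it is dense.
Hence $G_{R}=GH_{R}^{0}$, and the conjugates of $s$ in $G_{R}\langle s\rangle$
are precisely the transformations $s_{y}$.
The products $s_{y}s_{z}$ generate $G$, so $G$ is normal in $G_{R}$.
As $G_{R}$ is connected and reductive, it is the product of $G$ and the centralizer of $G$.
This centralizer embeds in $N_{G}(H)/H$, which is trivial by Lemma \ref{cent}(1).
\end{proof}

Let $f:X\to X'$ be an isomorphism.
By Lemmas \ref{full} and \ref{GR}, the formula $\alpha(g)=fgf^{-1}$
defines an isomorphism $\alpha:G\to G'$.
It is the composition of a field isomorphism and a constructible map.
So, for $x\in X$, the map $x'=\alpha x\alpha^{-1}$ is a constructible automorphism of $G'$ of order $2$.

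Every automorphism of the abstract group $G'$ is a product of inner, graph and field automorphisms
\cite[Theorem 30]{St2}, and a constructible field automorphism is a power of the Frobenius map.
Hence the group of constructible automorphisms of $G'$, taken modulo $\Aut(G')$,
is trivial or infinite cyclic. It follows that $x'\in\Aut(G')$.
Finally,
$$C_{G'}(x')=\alpha(C_{G}(x))=\alpha(G_{x})=G'_{f(x)}=C_{G'}(f(x)),$$
and Lemma \ref{cent}(1) gives $f(x)=x'=\alpha x\alpha^{-1}$.
Theorem 2 is proved.

\end{document}
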